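# Low-temperature limit of the logarithmic conductivity at half filling: A stable metal of multicomponent composite fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the leading logarithms in the conductivity of disordered composite fermions with $N$ flavors and screened interactions. For $N=1$ the coefficient $\lambda$ of $\ln T$ is not constant but drifts along a universal curve. For $N\ge5$ there is a stable metallic phase, in which the logarithmic law becomes exact as $T\to0$ with a universal negative coefficient: $\lambda=-1.12$ for $N=5$, and $\lambda\to-2/\pi$ for large $N$. In this phase the electrons form a gapless, compressible Hall plateau with $\sigma_{xy}=e^2/2h$.

---

Near the filling factor $\nu=1/2$, two-dimensional electrons can be described as composite fermions (CF) that move in a weak effective magnetic field and are coupled to a fluctuating gauge field.[1,2] Rokhinson, Su, and Goldman [3] found that the CF conductivity $g$, in units of $e^2/h$, varies at low temperature as

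$$g=g_0+\lambda\ln(T/T_0),\tag{1}$$

with a sample-dependent $0.4\le\lambda\le1.6$. They ascribed the logarithm to an interaction correction of the Altshuler-Aronov kind.[4] Such a correction grows without bound, so Eq. (1) leaves open what happens as $T\to0$.

For ordinary electrons the logarithms are summed by Finkel'stein's scaling equations.[5–7] With spin or valley degeneracy the conductivity can rise on cooling, but the multiplet interaction then diverges at a finite scale. For CF, Khveshchenko [8] and Mirlin and Wölfle [9] calculated the correction to first order in the gauge-field propagator and found that $\lambda$ is enhanced. Galitski [10] proposed a metal driven by Hartree terms. Ludwig *et al.* [11] showed that the divergence behind this proposal is absent. They resummed a class of higher-order terms for spin-polarized CF and obtained a localizing logarithm with a coefficient of order $\ln g$. Kumar, Nosov, and Raghu [12] formulated a gauged sigma model and showed that gauge fluctuations are irrelevant at large $g$ for the unscreened Coulomb interaction. For screened interactions they are marginal, and to our knowledge the scaling equations have not been obtained. Whether a gauge field can stabilize a disordered metal with a Fermi surface was asked in Ref. 13. The closest positive result [14] concerns a different model, which has a large number of flavors and is tuned to a ferromagnetic critical point.

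In this paper we derive and solve the scaling equations for CF with $N$ flavors and screened interactions of arbitrary strength. For $N=1$ they give the temperature dependence of $\lambda$. For $N\ge5$ the gauge field can arrest Finkel'stein's divergence. The interactions then approach finite universal values while $g\to\infty$, so the expansion in $1/g$ becomes asymptotically exact. This metal needs neither fine tuning nor a large-$N$ limit. The derivation is perturbative field theory of the same kind as Refs. 5–7, and the properties of the resulting differential equations are proved below.

We consider an unpolarized CF liquid with SU($N$) flavor symmetry, at distances larger than the mean free path and the distance to a screening gate. Disorder produces a random effective magnetic field, so there are no cooperons.[2] Let $g=\sigma^{cf}_{xx}$ and $K=\sigma^{cf}_{xy}+1/2$, with the CF conductivities summed over flavors. The electron conductivities are then [2]

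$$\sigma_{xx}=\frac{g}{4(g^2+K^2)},\qquad \sigma_{xy}=\frac12-\frac{K}{4(g^2+K^2)}.\tag{2}$$

We set $\hbar=k_B=1$ and write $\sigma=g/2\pi$, $k=K/2\pi$. The diffusive action is [5,12,15]

$$\begin{aligned}S={}&\frac{\pi}{4N}\int d^2r\,{\rm Tr}\Big\{\sigma\big(\nabla Q-i[{\bf a},Q]\big)^2-4z(\epsilon+\phi)Q\Big\}\\&+\int d^2r\,d\tau\Big\{\frac z2\phi^2+\frac{\chi_0}{2}b^2-ik\Big(\phi b-\frac12\varepsilon_{ij}a_i\partial_\tau a_j\Big)\Big\}+S_m .\end{aligned}\tag{3}$$

Here $Q^2=1$ is a matrix in Matsubara frequency $\epsilon$, replica, and flavor. The gauge field $(\phi,{\bf a})$ is diagonal in replicas, and $b=\nabla\times{\bf a}$. The specific heat is $\pi^2zT/3$. The term $S_m$ is the usual local interaction between flavor densities, which makes the flavor susceptibility $\chi_s$ differ from $z$.

Equation (3) is the general form allowed by power counting, with $\nabla$ and $\bf a$ of dimension 1, and $\partial_\tau$ and $\phi$ of dimension 2. The other relevant or marginal terms can be removed. The covariant Hall term $\varepsilon_{ij}{\rm Tr}\,QD_iQD_jQ$ is the sum of a topological term, which does not affect perturbation theory, a multiple of ${\rm Tr}\,bQ$, and a contribution to $k$. Both ${\rm Tr}\,bQ$ and a singlet density interaction are absorbed by shifting $\phi$, which only changes $\chi_0$. A static potential coupled to $b$ is absorbed by a static shift of $(\phi,{\bf a})$ common to all replicas. As in Refs. 5–7, we rely on this counting to conclude that the action keeps its form under renormalization.

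The last shift decouples from $Q$, because it commutes with $Q$ and ${\rm Tr}\,Q=0$. The static flux stiffness

$$\chi=\chi_0+\frac{k^2}{z}=\frac1{(4\pi)^2}\frac{\partial\mu}{\partial n}\tag{4}$$

is therefore not renormalized at any order. It is the inverse compressibility of the electrons, including the charging energy of the gate. Heat, flavor, and charge diffuse with the constants $D=\sigma/z$, $D_s=\sigma/\chi_s$, and $D_c=\sigma\chi/(\sigma^2+k^2)$. We take as couplings

$$x=\frac{D_c}{D}=\frac{z\chi}{\sigma^2+k^2},\qquad y=\frac{D_s}{D}=\frac z{\chi_s},\qquad\theta=\arctan\frac Kg .\tag{5}$$

When $\phi$ and frequencies are measured in units of $D$, the action is proportional to $g$ at fixed $x,y,\theta$. The loop expansion is thus an expansion in $1/g$. For small $x$ or $y$ we also require $gx,\,gy\gg1$.

To find the correction to the conductivity, put $Q=W+\Lambda\sqrt{1-W^2}$, where $\Lambda={\rm sgn}\,\epsilon$ and $W$ connects frequencies $\epsilon_1>0>\epsilon_2$. With $\omega=\epsilon_1-\epsilon_2$, the terms linear in both $W$ and the gauge field are

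$$-\frac{\pi z}{N}\sum{\rm tr}\big[W_{21}(\phi+iD\nabla\cdot{\bf a})_\omega+W_{12}(\phi-iD\nabla\cdot{\bf a})_{-\omega}\big].$$

Following the idea of Kamenev and Andreev,[16] we remove them by the gauge choice $\phi_\omega=-iD\,{\rm sgn}(\omega)\nabla\cdot{\bf a}_\omega$. Let $P=\omega+Dq^2$ and $P_c=\omega+D_cq^2$. The quadratic action, without $S_m$, becomes

$$S_2=\frac{\pi z}{2N}\sum P\,{\rm tr}|W_{12}|^2+\frac1T\sum_{\omega>0,{\bf q}}{\bf a}^\dagger M{\bf a},\qquad M=\begin{pmatrix}\sigma P&kP\\-kP&\sigma\omega+\chi_0q^2\end{pmatrix},\tag{6}$$

in the basis of longitudinal and transverse components. We have $\det M=(\sigma^2+k^2)PP_c$. The average of $M^{-1}$ over directions of $\bf q$ is

$$\overline{(M^{-1})}_{ij}=\frac1{2\sigma}\left[\delta_{ij}\Big(\frac1P+\frac{\cos2\theta}{P_c}\Big)-\varepsilon_{ij}\frac{\sin2\theta}{P_c}\right].\tag{7}$$

In this gauge the only remaining source for $W$ is $-(\pi\sigma/N){\rm Tr}(a_i\Lambda a_iW)$. Eliminating $W$ therefore gives no cubic gauge-field vertex and a single quartic one,

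$$S_4=-\frac{2\pi\sigma D}{N}\sum\frac{{\rm tr}\,|(a_i\Lambda a_i)_{12}|^2}{Dq^2+\epsilon_1-\epsilon_2}.\tag{8}$$

Now add to $\bf a$ a uniform probe $\bf A$ of frequency $\Omega>0$. The cross term in $(a_i\Lambda a_i)_{12}$ is ${\bf A}_\Omega\cdot{\bf a}_\omega[{\rm sgn}(\epsilon_1-\Omega)+{\rm sgn}(\epsilon_1-\omega)]$, where now $\epsilon_1-\epsilon_2=\omega+\Omega$. The bracket vanishes for $\omega\le0$, as does the analogous term with ${\bf A}_{-\Omega}$. For $\omega>0$ it equals $\pm2$ at $\min(\omega,\Omega)/\pi T$ values of $\epsilon_1$ and is zero at the others. We average over $\bf a$ using $\langle a_ia_j^*\rangle=T(M^{-1})_{ij}$ and compare with the bare response $(\Omega/T)A_j^*(\sigma\delta_{ji}+k\varepsilon_{ji})A_i$. This gives

$$\delta\sigma\,\delta_{ji}+\delta k\,\varepsilon_{ji}=-8\sigma D\,\frac T\Omega\sum_{\omega>0}\min(\omega,\Omega)\int\frac{d^2q}{(2\pi)^2}\frac{(M^{-1})_{ij}}{P+\Omega}.\tag{9}$$

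The transverse part at $k=0$ is Eq. (7) of Ref. 9.

The logarithm comes from $\omega\gg\Omega$. There the momentum integrals are $\int D\,dq^2/P^2=1/\omega$ and $\int D\,dq^2/(PP_c)=F(x)/\omega$, where

$$F(x)=\int_0^\infty\frac{du}{(1+u)(1+xu)}=\frac{\ln x}{x-1}.$$

The integral form shows that $0<-xF'(x)<1$. Let $\xi=\ln(T_0/T)$, where $T_0$ is the temperature at which the diffusive regime begins for all three modes. The $N^2-1$ multiplet modes do not mix with the gauge field in the Gaussian action. Each adds the known amount $-[1-F(y)]\xi/\pi$ to $g$ and nothing to $K$.[4–7] Altogether,

$$\frac{d(g+iK)}{d\xi}=-\frac{R(y)+e^{2i\theta}F(x)}{\pi},\qquad R(y)=1+(N^2-1)[1-F(y)].\tag{10}$$

The renormalization of $z$ and $\chi_s$ follows from the free energy.[17] Shift the energy of flavor $a$ by $\Delta_a$, with $\sum_a\Delta_a=0$. At tree level, ${\cal F}=-\pi^2zT^2/6-\chi_s\sum_a\Delta_a^2/2N$. The gauge field contributes $\ln\det M$, less the Faddeev-Popov term $2\ln P$. Adding the standard multiplet determinants,[5,7] we have

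$$\delta{\cal F}=T\sum_{\omega>0}\int\frac{d^2q}{(2\pi)^2}\left[\ln\frac{P_c}{P}+\sum_{\rm modes}\ln\frac{\omega+D_sq^2+i\Delta_{ab}}{P+i\Delta_{ab}/y}\right].\tag{11}$$

Here $\Delta_{ab}=\Delta_a-\Delta_b$ for the $N^2-N$ off-diagonal modes, and it is zero for the $N-1$ diagonal ones.

The $T^2$ term of a Matsubara sum $T\sum f(\omega)$ is $-\pi T^2f'(0)/6$. The $\Delta^2$ term of each mode, integrated over $\omega$, is $\Delta_{ab}^2(1-1/y)/(4\pi D_sq^2)$. We also use $\sum\Delta_{ab}^2=2N\sum\Delta_a^2$ and $\int d^2q/(2\pi q)^2=\xi/4\pi$. In terms of the variable $s$ defined by $ds=d\xi/(2\pi g)$, the result is

$$\frac{d\ln z}{ds}=\frac1x-1+(N^2-1)\Big(\frac1y-1\Big),\qquad\frac{d\ln\chi_s}{ds}=N^2\Big(\frac1y-1\Big).\tag{12}$$

The term $1/x$ is essential below, so we check it independently at $\theta=0$. Average $-(\pi\sigma/4N){\rm Tr}[{\bf a},Q]^2$ over fast transverse fields, whose propagator is $1/(\chi q^2)$. If $I_\omega$ is the matrix that shifts frequency by $\omega$, then $\sum_\omega I_\omega\Lambda I_{-\omega}=\epsilon/\pi T$. For components of $W$ connecting different replicas, the average therefore adds $(\sigma\xi/8\pi N\chi){\rm Tr}\,|\epsilon|W^2$ to Eq. (6). Hence $\delta z=\sigma\xi/(4\pi^2\chi)$, in agreement with Eq. (12). The averaged term does not change $\chi_s$, since flavor rotations commute with $\bf a$.

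For the parameters of Ref. 11, where $D/\chi=12\pi g$, this gives $\delta z/z=3g\xi/\pi$. That is the magnitude of the Hartree amplitude in Eq. (2.5) of that paper. There it is given the sign of a repulsion. Both of our derivations give the sign of an attraction, as expected for parallel currents.

Since $\chi$ is not renormalized, Eqs. (5), (10), and (12) close:

$$\frac{d\ln x}{ds}=\frac1x-1+(N^2-1)\Big(\frac1y-1\Big)+4\cos^2\theta\,[R(y)+F(x)],\tag{13a}$$

$$\frac{d\ln y}{ds}=\frac1x-\frac1y,\tag{13b}$$

$$\frac{d\theta}{ds}=-\sin2\theta\,[F(x)-R(y)].\tag{13c}$$

Together with Eq. (10), they sum all terms of order $g_0(\xi/g_0)^n$. The running slope is $\lambda=[R+F(x)\cos2\theta]/\pi$. At $\theta=\pi/2$ the transverse field is frozen, and we recover Finkel'stein's equations with singlet amplitude $1/x-1$ and multiplet amplitude $\gamma=1/y-1$. The limit $x\to\infty$ gives his equations for the Coulomb interaction [for $N=4$, Eq. (10) of Ref. 7].

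At half filling $\theta=O(1/g)$, so we may set $\theta=0$. Consider first spin-polarized CF, $N=1$. Then $y$ is absent, $R=1$, and $dx/ds=1+3x+4xF(x)>0$. Dividing $d\ln g/ds=-2(1+F)$ by this equation and integrating gives

$$\lambda=\frac{1+F(x)}{\pi},\qquad\ln\frac{g_0}{g}=\int_{x_0}^x\frac{2[1+F(u)]\,du}{1+3u+4uF(u)}.\tag{14}$$

All samples thus follow one curve of $\lambda$ against $\ln g$, up to a horizontal shift. The slope decreases monotonically on cooling. It stays above the Coulomb value $1/\pi$ and approaches it as $x\propto g^{-3/2}$ grows, for as long as $g\gg1$.

When $x\ln(1/x)\ll1$ we have $x=x_0+\xi/(2\pi g_0)$. At small $\xi$ this gives the enhancement $\pi^{-1}\ln(1/x_0)$ of Ref. 9. For $2\pi g_0x_0\ll\xi\ll g_0/\ln g_0$, however, the bare interaction drops out:

$$g=g_0-\frac\xi\pi\left[2+\ln\frac{2\pi g_0}{\xi}\right].\tag{15}$$

In this range Eq. (15) replaces the constant slope of Refs. 9 and 11.

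For $N\ge2$ the multiplet channel competes with the gauge field. Put $p=\ln(y/x)=\ln(D_s/D_c)$. At $\theta=0$, Eqs. (13) become

$$\frac{dy}{ds}=e^p-1,\qquad\frac{dp}{ds}=-U'(y)-4\big[F(ye^{-p})-F(y)\big],\tag{16}$$

where

$$U'(y)=N^2\Big(\frac1y+3\Big)-4(N^2-2)F(y).\tag{17}$$

These are the equations of a damped particle in the potential $U=N^2(\ln y+3y)+4(N^2-2)\,{\rm Li}_2(1-y)$. Indeed, the energy $H=e^p-1-p+U(y)$ obeys

$$\frac{dH}{ds}=-4(e^p-1)\big[F(ye^{-p})-F(y)\big]\le0,\tag{18}$$

because $F$ is decreasing. Equality holds only at $p=0$. Since $U\to+\infty$ as $y\to\infty$, both $y$ and $|p|$ stay bounded unless $y$ approaches zero.

The fixed points have $p=0$ and $U'=0$. In terms of $\gamma=1/y-1$,

$$\frac{U'}{N^2}=\gamma+4-\Big(4-\frac8{N^2}\Big)f(\gamma),\qquad f(\gamma)=\frac{(1+\gamma)\ln(1+\gamma)}{\gamma}=\int_0^1\frac{(1+\gamma)\,du}{1+\gamma u}.\tag{19}$$

The second $\gamma$ derivative of the integrand is $-2u(1-u)/(1+\gamma u)^3$, so $f$ is strictly concave. It therefore lies below its tangent at $\gamma=5/4$, which is $1.1084+0.2810\gamma$ to the digits shown. For $N\le4$ this gives

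$$U'/N^2\ge\gamma+4-3.5f\ge0.120+0.016\gamma>0.1$$

for all $\gamma>-1$, and there is no fixed point.

For $N\ge5$, $U'$ equals 8 at $\gamma=0$. At $\gamma=1$ it equals $16\ln2-(8\ln2-5)N^2$, which is negative. It tends to $+\infty$ as $\gamma\to\infty$. Being strictly convex in $\gamma$, it has exactly two zeros, both simple, with $0<\gamma_*<1<\gamma_u$. The corresponding point $y_*$ is a minimum of $U$, and $y_u<y_*$ is a maximum.

There are no fixed points with $0<|\theta|<\pi/2$ for any $N$. Equations (13b) and (13c) would force $x=y=1$, where the right side of Eq. (13a) is $8\cos^2\theta\ne0$.

We can now classify all trajectories of Eq. (16). Set $y_u=\infty$ for $N\le4$. Suppose that at some point $y<y_u$ and $p\le0$, and let $v>0$ be a lower bound for $U'$ between 0 and this value of $y$. Since $|xF'|<1$, we have $dp/ds\le-v+4|p|\le-v/2$ whenever $-v/8\le p\le0$. Thus $p$ falls below $-v/8$ and stays there, and $y$ reaches zero at finite $s$. This is Finkel'stein's divergence.

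For $N=2,3,4$ every trajectory meets these conditions, because $dp/ds<-0.1N^2$ as long as $p>0$. The flow then leaves the domain of the theory, either through this divergence or earlier, because $g$ has dropped to order one.

For $N\ge5$, a trajectory that never meets these conditions has $y$ bounded away from zero, so it stays in a compact set. By Eq. (18) and LaSalle's invariance principle, it converges to a fixed point. In particular, no trajectory can leave the region

$$y>y_u,\qquad e^p-1-p+U(y)<U(y_u),\tag{20}$$

and every trajectory in it converges to $x=y=y_*$. The point $y_u$ is a saddle, whose incoming trajectories separate this behavior from the divergence.

At $x=y=y_*$, Eq. (17) gives $R+F=-N^2\gamma_*/4$. Hence $g$ increases there, at the rate $d\ln g/ds=N^2\gamma_*/2$. The eigenvalues $\eta$ of the linearized flow (16) solve

$$\eta^2+4y_*|F'(y_*)|\,\eta+U''(y_*)=0,$$

and both have negative real parts. Equations (13a) and (13b) are even in $\theta$, so the third eigenvalue can be read from Eq. (13c). It is $-4F(y_*)-N^2\gamma_*/2<0$. The fixed point is therefore attractive in all three couplings. Its basin is open and contains the region (20).

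Higher loops cannot change this conclusion. They add to Eqs. (13) terms of order $1/g$, with coefficients bounded on compact sets of couplings. Let $V$ be a quadratic Lyapunov function of the linearized flow. In a small ellipsoid $V\le V_0$ we have

$$\frac{dV}{ds}\le-cV+\frac C{g^2},\qquad\frac{d\ln g}{ds}\ge\frac{N^2\gamma_*}{4},$$

with positive constants $c$ and $C$, once $g$ is large. If also $g^2>C/(cV_0)$, the trajectory cannot leave the ellipsoid. Then $g$ grows and $V$ decays exponentially in $s$. From any compact part of the basin the ellipsoid is reached within a bounded interval of $s$, during which $g$ changes by a bounded factor. The conclusion thus holds for all sufficiently large $g_0$.

This is our main result. For $N\ge5$ there is an open set of bare parameters for which, as $T\to0$,

$$g\simeq\lambda_*\ln\frac T{T_0},\qquad\lambda_*=-\frac{N^2\gamma_*}{4\pi},\tag{21}$$

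where $\gamma_*$ is the smaller zero of Eq. (19). The running of $D$ shifts $\xi$ only by a term of order $\ln\ln(T_0/T)$. The coefficient $\lambda_*$ depends on nothing but $N$ (Table I). From Eqs. (4) and (5),

$$\chi_s\simeq4g^2\,\frac{\partial n}{\partial\mu},\qquad z\simeq\frac{\chi_s}{1+\gamma_*}.\tag{22}$$

The susceptibility and the specific-heat coefficient both grow as $\ln^2T$, with a universal Wilson ratio $1+\gamma_*$. The compressibility stays finite.

The mechanism is a negative feedback. Multiplet fluctuations raise $g$, which by Eq. (2) lowers the electron conductivity and slows the diffusion of charge. The slow charge mode carries entropy, so it raises $z$ without raising $\chi_s$. This reduces $\gamma=\chi_s/z-1$ and prevents its divergence.

**Table I.** Zeros of Eq. (19), the universal slope of Eq. (21), and the Hall exponent of Eq. (23).

| $N$ | $\gamma_*$ | $\gamma_u$ | $\lambda_*$ | $\alpha$ |
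|---|---|---|---|---|
| 5 | 0.564 | 2.32 | $-1.12$ | 2.70 |
| 6 | 0.309 | 2.95 | $-0.88$ | 2.82 |
| 8 | 0.147 | 3.48 | $-0.75$ | 2.91 |
| $\gg1$ | $8/N^2$ | 4.12 | $-2/\pi$ | 3 |

The metal also has an unusual Hall response. The angle $\theta$ varies continuously with the effective magnetic field, and the basin is open in $\theta$. The phase therefore occupies an interval of filling factors around $1/2$. Equation (10) gives $d\ln K/ds=-4F(x)\cos^2\theta$, so $K\propto g^{-8F(y_*)/(N^2\gamma_*)}$. Higher loops cannot generate a nonzero $K$, because a reflection maps $K$ to $-K$ in Eq. (3). Using Eq. (2), and Eq. (19) to eliminate $F(y_*)$, we find

$$\sigma_{xx}\simeq\frac1{4|\lambda_*|\ln(T_0/T)},\qquad\Big|\sigma_{xy}-\frac12\Big|\propto\sigma_{xx}^{\,\alpha},\qquad\alpha=2+\frac{2(\gamma_*+4)}{(N^2-2)\gamma_*}.\tag{23}$$

Throughout the interval, $\rho_{xx}\to0$ and $\rho_{xy}\to2h/e^2$, although the state is gapless and compressible.

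These results have definite limits. Screening is necessary, because for the bare Coulomb interaction $x\to\infty$ at long distances. The gate distance sets $\partial\mu/\partial n$ and so tunes $x_0$. The metal also requires SU($N$) symmetry, and a Zeeman or valley splitting would cut off Eq. (21). We have neglected effects that are nonperturbative in $1/g$, such as instantons and rare local moments, and we do not identify a material with $N\ge5$. For the samples of Ref. 3, the parameters estimated in Ref. 9 ($g_0=25$, $x_0=1/25$) give an initial $\lambda\approx1.4$ in Eq. (14), within the measured range. The same estimate puts $T_0$ at only 10–20 mK, so we do not claim a fit. A test of Eq. (14) requires gated samples at lower $T/T_0$.

Previous theories gave the logarithm in Eq. (1) a sample-dependent coefficient and pointed toward localization of CF. We have found that, with screened interactions, the outcome depends on the number of flavors. For one flavor the coefficient drifts along a universal curve toward its Coulomb value. For five or more, the gauge field stabilizes a metal in which the logarithmic law persists to zero temperature, with a universal coefficient of the opposite sign.

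---

[1] J. K. Jain, Phys. Rev. Lett. **63**, 199 (1989).

[2] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[3] L. P. Rokhinson, B. Su, and V. J. Goldman, Phys. Rev. B **52**, R11588 (1995).

[4] B. L. Altshuler and A. G. Aronov, in *Electron-Electron Interactions in Disordered Systems*, edited by A. L. Efros and M. Pollak (North-Holland, Amsterdam, 1985).

[5] A. M. Finkel'stein, Sov. Phys. JETP **57**, 97 (1983); Z. Phys. B **56**, 189 (1984).

[6] C. Castellani, C. Di Castro, P. A. Lee, M. Ma, S. Sorella, and E. Tabet, Phys. Rev. B **30**, 1596 (1984); A. Punnoose and A. M. Finkel'stein, Phys. Rev. Lett. **88**, 016802 (2001).

[7] I. S. Burmistrov, JETP **129**, 669 (2019), arXiv:1901.10412.

[8] D. V. Khveshchenko, Phys. Rev. Lett. **77**, 362 (1996); for the Hall correction, arXiv:cond-mat/9605051.

[9] A. D. Mirlin and P. Wölfle, Phys. Rev. B **55**, 5141 (1997), arXiv:cond-mat/9608003.

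[10] V. M. Galitski, arXiv:cond-mat/0508001.

[11] T. Ludwig, I. V. Gornyi, A. D. Mirlin, and P. Wölfle, Phys. Rev. B **77**, 235414 (2008), arXiv:0804.2215.

[12] P. Kumar, P. A. Nosov, and S. Raghu, arXiv:2006.11862.

[13] P. Goswami, H. Goldman, and S. Raghu, Phys. Rev. B **95**, 235145 (2017).

[14] P. A. Nosov, I. S. Burmistrov, and S. Raghu, arXiv:2008.11214.

[15] A. M. M. Pruisken, M. A. Baranov, and B. Škorić, Phys. Rev. B **60**, 16807 (1999).

[16] A. Kamenev and A. Andreev, Phys. Rev. B **60**, 2218 (1999).

[17] C. Castellani and C. Di Castro, Phys. Rev. B **34**, 5935 (1986).
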